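# A short proof of the generation theorem for the decomposition group of a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedén and Zimmermann proved that the group of plane Cremona transformations preserving a line is generated by its linear elements and one quadratic element. We give a short proof, valid in every characteristic, which does not assume the Noether–Castelnuovo theorem. We also give a short proof that this group is not a non-trivial amalgam.

## 1. Introduction

Let $k$ be an algebraically closed field and $L\subset\mathbb P^2$ a line. Let $\operatorname{Dec}(L)$ be the group of birational maps of $\mathbb P^2$ that restrict to birational maps $L\dashrightarrow L$, and put $A=\operatorname{Dec}(L)\cap \mathrm{PGL}_3(k)$. Call a quadratic map *standard* if it has three proper base points. Equivalently, it equals $\beta\sigma\alpha$, where $\alpha,\beta\in\mathrm{PGL}_3(k)$ and $\sigma(x:y:z)=(yz:xz:xy)$.

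**Theorem 1** (Hedén–Zimmermann [HZ]). *The group $\operatorname{Dec}(L)$ is generated by $A$ and any one of its standard quadratic elements.*

### Previous work

The theorem answers a question of Blanc, Pan and Vust [BPV, Question 4.1.2]. Ducat, Hedén and Zimmermann [DHZ] used it to obtain factorization theorems for conics and rational cubics. The only earlier proof I know is that of [HZ]. It starts from a factorization given by the Noether–Castelnuovo theorem and repairs it in three stages.

1. The steps at which $L$ is contracted are removed.
2. The degrees of the successive images of $L$ are brought down to $1$. This uses a lexicographic induction on words in de Jonquières maps, with a case analysis of their base points.
3. Three further lemmas factor the resulting de Jonquières maps, and then the quadratic maps with infinitely near base points, while keeping $L$ a line.

### What is new

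The statement is that of [HZ]; the contribution is a simpler proof. We directly construct a factorization in which every image of $L$ is *a line or a point*, and we remove the points last. This has three consequences.

- Images of degree greater than $1$ never occur. One intersection computation (§4) replaces both the appeal to Noether–Castelnuovo and stage 2. Its main device is to minimize over ruled surfaces subject to the constraint $L^2\le1$.
- Since $L$ may be contracted, stage 3 reduces to the usual generators of $\mathrm{PGL}_2(k(x))$ (§3).
- Stage 1 is carried out with a single identity between quadratic maps (§5).

Section 5 is a shortened form of [HZ, §2], and the notion of depth used there is theirs. Section 4 is modelled on the Sarkisov-style proof of the Noether–Castelnuovo theorem (see [KSC, Chapter 2]). Adding a boundary to the canonical class is an idea from the log Sarkisov program [BM]. No result of these works is assumed. The proof of Theorem 1 uses only basic facts on blow-ups and ruled surfaces [Ha, Chapter V].

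## 2. Reduction to two propositions

A *model* is a smooth projective surface $S$ with a birational map $\mathbb P^2\dashrightarrow S$. Two models are identified if the induced map between them is an isomorphism. All models have function field $k(\mathbb P^2)$. Let $L_S\subset S$ be the closure of the image of the generic point of $L$. It is a curve or a point.

A *plane* is a model isomorphic to $\mathbb P^2$. A plane $X$ is *good* if $L_X$ is a line or a point.

For non-collinear points $a,b,c$ of a plane $X$, let $X_{abc}$ be the plane obtained by blowing up these points and contracting the three sides of the triangle $abc$. We say that $X$ and $X_{abc}$ are *adjacent*. This relation is symmetric. A *chain* is a finite sequence of good planes, each adjacent to the next. We write $X\sim X'$ if $X$ and $X'$ are joined by a chain.

**Proposition A.** *Let $Y$ be a plane such that $L_Y$ is a line. Then $X\sim Y$ for every good plane $X$.*

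**Proposition B.** *If $X\sim Y$ and both $L_X$ and $L_Y$ are lines, then $X$ and $Y$ are joined by a chain in which every image of $L$ is a line.*

*Proof of Theorem 1.* Let $\varphi\in\operatorname{Dec}(L)\setminus A$. Apply the propositions to the planes defined by $\mathrm{id}$ and $\varphi$. Represent the planes of the resulting chain by Cremona maps $g_0=\mathrm{id},g_1,\dots,g_N=\varphi$. Each $g_i$ sends $L$ onto a line, so after composing with linear maps we may assume that all $g_i$ lie in $\operatorname{Dec}(L)$. Then $\varphi$ is the product of the standard quadratic maps $g_ig_{i-1}^{-1}\in\operatorname{Dec}(L)$.

Choose coordinates with $L=\{x=y\}$, so that $\sigma\in \operatorname{Dec}(L)$. It remains to show that every standard quadratic element $\beta\sigma\alpha$ of $\operatorname{Dec}(L)$ lies in $A\sigma A$. Since $\sigma$ maps $\alpha(L)$ onto a line, $\alpha(L)$ passes through exactly one coordinate point. The group of monomial matrices acts transitively on such lines and is normalized by $\sigma$. We can therefore choose $\alpha$ with $\alpha(L)=L$, and then $\beta(L)=L$ too. ∎

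## 3. Planes with a common pencil

If $k(\mathbb P^2)=k(x,y)$, write $[x,y]$ for the plane with affine coordinates $x,y$. Two planes *share a pencil* if a pencil of lines in one corresponds to a pencil of lines in the other. They can then be written as $[x,y]$ and $[x,y']$, where $y'=g(y)$ for some $g\in\mathrm{PGL}_2(k(x))$.

**Lemma 2.** *If two good planes share a pencil, they are joined by a chain.*

*Proof.* Call a pair of generators $(x,y)$ of the function field *good* if $x$ or $y$ is constant on $L$, the value $\infty$ being allowed. The image of $L$ in $[x,y]$ then lies in a line, so $[x,y]$ is a good plane. For a good pair we claim that

$$[x,y]\sim[\alpha(x),\beta(y)]\qquad\text{for all }\alpha,\beta\in\mathrm{PGL}_2(k),\tag{1}$$

$$[x,y]\sim[x,(x-\lambda)y]\qquad\text{for all }\lambda\in k.\tag{2}$$

All the pairs $(\alpha(x),\beta(y))$ are good. An affine change of $x$ or of $y$ does not change the plane, and $[1/x,1/y]$ is adjacent to $[x,y]$. These operations generate $\mathrm{PGL}_2(k)\times\mathrm{PGL}_2(k)$, because $\mathrm{PGL}_2(k)$ is generated by the affine group and its conjugate under $t\mapsto1/t$. This proves (1). The equality of planes $[x,(x-\lambda)y]=[1/(x-\lambda),y]$ then gives (2).

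Since $k$ is algebraically closed, the maps $t\mapsto(x-\lambda)t$ and the affine group over $k$ generate the affine group over $k(x)$. Together with $t\mapsto 1/t$ they generate $\mathrm{PGL}_2(k(x))$.

Now let $[x,y]$ and $[x,y']$ be good planes, with $y'=g(y)$. If $x$ is constant on $L$, every pair with first entry $x$ is good. We factor $g$ into the above generators and apply (1) and (2).

Otherwise, the valuation $v=\operatorname{ord}_L$ vanishes on $k(x)^*$. Some line of $[x,y]$ contains the image of $L$, so some non-zero $k$-linear combination of $1,x,y$ has non-zero valuation. This combination involves $y$, and we may take it as the coordinate $y$. The pair $(x,y)$ is now good. By (1) we may replace $y$ with $1/y$, so we may assume $v(y)<0$. Likewise we may assume $v(y')<0$.

It follows that $g(\infty)=\infty$, so $g$ is affine over $k(x)$. Factor $g$ into the affine generators above. They and their inverses preserve the condition $v(y)<0$. Hence all intermediate pairs are good, and (1) and (2) apply again. ∎

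## 4. Proof of Proposition A

Let $\Lambda$ denote the net of lines of $Y$, and also its strict transform on any other model. Choose a pencil of lines in the good plane $X$. Define its *degree* $e\geq1$ to be the degree of the corresponding pencil of curves in $Y$.

We use induction on $e$. If $e=1$, then $X$ and $Y$ share a pencil and Lemma 2 applies. Let $e\ge2$. By Lemma 2, it suffices to find a good plane $X'$ that shares the chosen pencil with $X$ and has a pencil of lines of degree less than $e$.

### Step 1. Choice of a ruled surface

Consider the models $S$ on which the pencil defines a $\mathbb P^1$-bundle $S\to\mathbb P^1$. Call such a model *allowed* if

- $L_S$ is contained in a fibre, or
- $L_S$ is a section with $L_S^2\le1$.

Since $X$ is good, its blow-up at the centre of the pencil is allowed. Choose an allowed $S$ on which the non-negative integer $\Lambda^2$ is minimal.

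Write $S\cong\mathbb F_n$ with $n\geq 0$. Let $f$ be a fibre and $E$ a section with $E^2=-n$, and put $h=\Lambda\cdot E\ge0$. Then

$$\Lambda\cdot f=e,\qquad \Lambda\equiv eE+(h+ne)f.$$

Every section $C\neq E$ satisfies $C^2=n+2\,C\cdot E$, with $C\cdot E\geq 0$.

Let $m(p)$ be the multiplicity of $\Lambda$ at a point $p\in S$. Let $\mu=m(q)$ be the largest of these multiplicities. We have $\mu\ge1$, since otherwise $S\to Y$ would be a morphism and $1=\Lambda^2=e(ne+2h)$. Put

$$\gamma=\max(0,\,2\mu-e).$$

**Claim.** *If $\gamma>0$, then $n=1$, $L_S$ is a section disjoint from $E$, and $m(p)\le\mu-\gamma$ for all $p\in L_S$.*

The elementary transformation at a point $p$ blows up $p$ and contracts the strict transform of its fibre. It changes $\Lambda^2$ by

$$(e-m(p))^2-m(p)^2=e\,(e-2m(p)).$$

It lowers the self-intersection of a section through $p$ by $1$, and raises that of any other section by $1$. It preserves the property that the image of $L$ lies in a fibre.

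If $\gamma>0$, the transformation at $q$ lowers $\Lambda^2$, so its result is not allowed. Hence $L_S$ is a section, $L_S^2=1$ and $q\notin L_S$. From $1=n+2L_S\cdot E$ we get $n=1$ and $L_S\cdot E=0$.

Let $p\in L_S$. If $p$ and $q$ lie on one fibre, then $m(p)+\mu\le\Lambda\cdot f=e$. If they do not, transforming at both points gives an allowed model and changes $\Lambda^2$ by $2e(e-\mu-m(p))$. This change is non-negative by minimality. In both cases $m(p)\le e-\mu=\mu-\gamma$, which proves the claim.

### Step 2. One inequality

Put

$$D=\Lambda+\mu K_S+\gamma L_S,$$

where all terms involving $L_S$ are omitted when $\gamma=0$.

Let $m_i$ be the multiplicities of $\Lambda$ at all its base points on $S$, including the infinitely near ones. Put $\varepsilon_i=1$ if $\gamma>0$ and the $i$-th point lies on $L_S$ or its strict transform. Put $\varepsilon_i=0$ otherwise. Multiplicities do not increase under blowing up, so the definition of $\mu$ and the claim give

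$$m_i\le\mu-\gamma\varepsilon_i .$$

After blowing up all base points, $\Lambda$ is the pull-back of the net of lines of $Y$. Since $L_Y$ is a line, we obtain on $S$

$$\Lambda^2=1+\sum m_i^2,\qquad K_S\cdot\Lambda=-3-\sum m_i,\qquad L_S\cdot\Lambda=1+\sum\varepsilon_im_i,$$

the last formula being asserted only when $\gamma>0$. As $\gamma<2\mu$ and $\mu\geq 1$, it follows that

$$D\cdot\Lambda=(1-3\mu+\gamma)+\sum m_i\,(m_i-\mu+\gamma\varepsilon_i)<0 .$$

On the other hand, $D\cdot f=e-2\mu+\gamma\ge0$, and $\Lambda$ is a non-negative combination of $E$ and $f$. Therefore $D\cdot E<0$. Since $K_S\cdot E=n-2$ and $\gamma L_S\cdot E=0$, this says

$$0\le h<(2-n)\mu. \tag{3}$$

In particular, $n\le1$.

### Step 3. A pencil of smaller degree

*Suppose $n=1$.* Contracting $E$ gives a plane $X'$ that shares the pencil with $X$. Since $S$ is allowed, $L_S$ lies in a fibre, equals $E$, or is a section disjoint from $E$. So $X'$ is good.

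By (3), $\Lambda\cdot E=h<\mu$, so $q\notin E$. The net $\Lambda$ has degree $\Lambda\cdot(E+f)=e+h$ on $X'$. The pencil of lines through $q$ therefore has degree $e+h-\mu<e$.

*Suppose $n=0$.* Then $\gamma=0$ by the claim, and (3) gives $h<2\mu\le e$. Write $S=\mathbb P^1\times\mathbb P^1$ with coordinates $x,y$, where $x$ defines the chosen pencil. A section with self-intersection at most $1$ is a fibre of $y$. Thus $x$ or $y$ is constant on $L$, and $X'=[x,y]$ is good. It shares the pencil $x$ with $X$, and its pencil $y$ has degree $\Lambda\cdot E=h<e$. ∎

## 5. Proof of Proposition B

We use one classical identity. Let $X'=X_{abc}$, and let $a',b',c'\in X'$ be the images of the sides $bc,ca,ab$. If $s\in X$ lies on none of these sides and $s'$ is its image, then

$$X_{abs}=X'_{a'b's'}. \tag{4}$$

In particular, $X_{abc}$ and $X_{abs}$ are adjacent.

To check (4), take $a,b,c,s$ to be $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$. Then $X=[x,y]$ and $X'=[x^{-1},y^{-1}]$, and the two sides of (4) are

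$$\Big[\frac1{x-1},\frac1{y-1}\Big]\qquad\text{and}\qquad\Big[\frac1{x^{-1}-1},\frac1{y^{-1}-1}\Big].$$

They are equal because $\frac1{t^{-1}-1}=-1-\frac1{t-1}$.

The *depth* of a model $S$ is the number of times one must successively blow up the image of $L$ until it becomes a curve. It is finite, because the map $S\dashrightarrow\mathbb P^2$ is resolved by finitely many blow-ups. A good plane has depth $0$ exactly when the image of $L$ is a line.

Let $X$ be a plane of depth $d>0$, and let $\widetilde X$ be its blow-up at the point $o=L_X$. Call a line through $o$ *bad* if its strict transform contains $L_{\widetilde X}$. At most one line is bad. A *child* of $X$ is a plane $X_{oab}$ such that neither $oa$ nor $ob$ is bad.

The map from $\widetilde X$ to a child is a local isomorphism at the generic point of $L_{\widetilde X}$, and it sends the exceptional curve onto a line. So every child is a good plane of depth $d-1$.

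**Lemma 3.**

1. *Any two children of a plane $X$ are joined by a chain of children of $X$.*
2. *Let $X,X'$ be adjacent good planes, not both of depth $0$. Then one is a child of the other, or they have a common child.*

*Proof.* (1) Given children $X_{oab}$ and $X_{oa_1b_1}$, choose general points $r,s\in X$. By (4),

$$X_{oab},\quad X_{oas},\quad X_{ors},\quad X_{oa_1s},\quad X_{oa_1b_1}$$

is a chain of children.

(2) Write $X'=X_{abc}$. Let $Z$ be the blow-up of $X$ at $a,b,c$, which is also the blow-up of $X'$ at $a',b',c'$. The six exceptional curves form a hexagon, and are contracted alternately in $X$ and in $X'$. At most two of them contain $L_Z$.

*None contains $L_Z$.* Then $L_Z$ is a point, as otherwise both depths would be $0$. So $o=L_X$ is a point off the sides of $abc$. The lines $oa,ob,oc$ are distinct, and we may assume that $oa$ and $ob$ are not bad. The map $X\dashrightarrow X'$ is a local isomorphism at $o$, so their images $o'a'$ and $o'b'$ are not bad either. By (4), $X_{abo}=X'_{a'b'o'}$ is a common child.

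*Exactly one contains $L_Z$.* By symmetry we may assume that it is the exceptional curve over $a\in X$. Then $L_X=a$, and neither $ab$ nor $ac$ is bad. So $X'$ is a child of $X$.

*Two contain $L_Z$.* We may assume that they are the exceptional curves over $a$ and over $b'$. Then $L_X=a$ with bad line $ac$, and $L_{X'}=b'$ with bad line $b'c'$. For a general point $s$, the plane $X_{abs}=X'_{a'b's'}$ is a common child. ∎

Now take a chain $X_0,\dots,X_N$ whose ends have depth $0$, and suppose that its maximal depth is $d>0$. Consider a maximal run $X_i,\dots,X_j$ of consecutive planes of depth $d$. Comparing depths in Lemma 3(2), we see that:

- $X_{i-1}$ is a child of $X_i$;
- any two consecutive planes of the run have a common child;
- $X_{j+1}$ is a child of $X_j$.

By Lemma 3(1), $X_{i-1}$ and $X_{j+1}$ are joined by a chain of planes of depth $d-1$. Replacing every such run lowers the maximal depth. After $d$ rounds, all planes have depth $0$. ∎

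This completes the proof of Theorem 1.

## 6. The group is not an amalgam

The second theorem of [HZ] was obtained there by adapting an argument of Cornulier [Co] on real trees. It follows quickly from Theorem 1 using only simplicial trees.

**Theorem 4** ([HZ]). *The group $\operatorname{Dec}(L)$ is not a non-trivial amalgamated product.*

We use Serre's lemma [Se, I.6.5, Corollary 2]: if a group acts on a tree without inversions, and $s_1,\dots,s_r$ are elements such that every $s_i$ and every $s_is_j$ fixes a vertex, then the $s_i$ have a common fixed vertex.

*Proof.* In a non-trivial amalgam $G_1*_CG_2$, a product $g_1g_2$ with $g_i\in G_i\setminus C$ fixes no vertex of the Bass–Serre tree. So it suffices to show that, whenever $\operatorname{Dec}(L)$ acts on a tree without inversions, each element fixes a vertex.

First let $g$ belong to a subgroup isomorphic to a linear algebraic group over $k$. Some positive power $g^N$ lies in the identity component of the Zariski closure of $\langle g\rangle$. This connected commutative group is $\ell$-divisible for any prime $\ell\ne\operatorname{char}k$. The translation length of $g^N$ is thus an integer divisible by every power of $\ell$, so it is zero. Hence $g$ fixes a vertex.

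Take $L=\{x=y\}$, and let $p_1,p_2,p_3$ be the base points of $\sigma$, with $p_3\in L$. Let $G_{ij}\subset\operatorname{Dec}(L)$ be the subgroup preserving both the pencil of lines through $p_i$ and the pencil through $p_j$. It contains $\sigma$. It is algebraic, being the stabilizer in $\mathrm{PGL}_2\times\mathrm{PGL}_2$ of a curve in $\mathbb P^1\times\mathbb P^1$. Put $A_{ij}=A\cap G_{ij}$, the subgroup of $A$ fixing $p_i$ and $p_j$.

The three groups $A_{ij}$ generate $A$. Indeed, $A$ is the affine group of $\mathbb P^2\setminus L$, and the stabilizer of $p_1$ is $\mathrm{GL}_2(k)$. In the sequence

$$A_{13}\subset\mathrm{GL}_2(k)\subset A,$$

each group is maximal in the next, being a point stabilizer of a $2$-transitive action. The group $A_{12}\subset \mathrm{GL}_2(k)$ moves $p_3$, and $A_{23}$ moves $p_1$. This proves the assertion.

By Theorem 1, the set $\Sigma=\{\sigma\}\cup A_{12}\cup A_{13}\cup A_{23}$ generates $\operatorname{Dec}(L)$. Any two elements of $\Sigma$ lie together in $A$ or in some $G_{ij}$. These groups are algebraic, so the two elements and their product each fix a vertex. By Serre's lemma, every finite subset of $\Sigma$ has a common fixed vertex. Hence every element of $\operatorname{Dec}(L)$ fixes a vertex. ∎
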